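\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
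\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PW}{\mathrm{PW}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Global Paley-Wiener Theorem]{A Global Paley-Wiener Theorem for Vector Bundles over Compact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known Paley-Wiener theorems for general compact symmetric spaces $U/K$ concern functions and sections of line bundles with sufficiently small support. For simply connected $U$ we prove such a theorem for all homogeneous vector bundles and for convex sets of any size. The Fourier coefficients are interpolated by entire functions of exponential type that satisfy the Arthur-Campoli relations. The interpolating function is unique if and only if the convex set does not cross the tangent cut locus. In particular, the theorems of Ho and \'Olafsson and of \'Olafsson and Schlichtkrull hold up to the injectivity radius, as the latter authors expected.

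The main tool is an estimate for Eisenstein integrals on the full tube over a Weyl chamber. It is derived from an estimate for the Heckman-Opdam hypergeometric functions, proved in an appendix.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Paley-Wiener Theorem}

\noindent
The support of a test function on $\R^n$ can be read off from the exponential growth of its Fourier transform \cite[Theorem 7.3.1]{hor1}. Helgason and Gangolli extended this to symmetric spaces $G/K$ of the noncompact type, see \cite[Ch.~IV]{h2}, and Arthur \cite{ar} to $K$-finite functions on $G$. In Arthur's theorem Weyl group invariance is replaced by the Arthur-Campoli relations. Another form of it is due to Delorme \cite{de}. The two are compared in \cite{bs}, and the consequences for vector bundles over $G/K$ are worked out in \cite{olp}.

On a compact symmetric space $\bY=U/K$ the spectrum is discrete, and one asks whether the Fourier coefficients can be interpolated by an entire function of given type. This was first done for rank one \cite{koo}, compact groups \cite{go}, even multiplicities \cite{bop} and complex Grassmannians \cite{ca}. \'Olafsson and Schlichtkrull then treated $K$-invariant functions on all spaces of the compact type \cite{os}, and later $K$-finite functions \cite{os1} and distributions \cite{os2}. Ho and \'Olafsson \cite[Theorem 5.1]{ho} treated bicovariant sections of line bundles.

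The theorems of \cite{os,os1,os2,ho} require the support to lie in a sufficiently small ball. In \cite[Remark 4.3]{os} it is stated as an expectation that any radius below the injectivity radius $R$ should do. One obstacle is the use of Carlson's theorem, which on an irreducible Hermitian symmetric space of rank $n$ gives uniqueness only below $R/\sqrt n$.

Here we remove both the restriction on the support and the restriction on the bundle. As in \cite{ho}, let $U$ be simply connected. Let $\fb$ be a Cartan subspace, let $C\subset\fb$ be any compact, convex, Weyl group invariant set with nonempty interior $C^\circ$, and put $U_C=K\exp(C^\circ)K$. Our main result, Theorem \ref{thm:main}, says the following.
\begin{enumerate}
\item A smooth function on $U$ that is $K$-finite on both sides vanishes to infinite order outside $U_C$ if and only if its Fourier coefficients are interpolated by a rapidly decreasing entire function of type $C$ that satisfies the Arthur-Campoli relations. Every entire function of this kind occurs.
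\item The interpolating function is unique if and only if $|\alpha(Y)|\le\pi$ for all $Y\in C$ and all restricted roots $\alpha$.
\end{enumerate}
For line bundles the relations reduce to Weyl group invariance. Thus the existence statements of \cite[Theorem 5.1]{ho} hold for every radius $r>0$, with the support condition understood as in (1), and uniqueness holds exactly for $r\le R$ (Corollary \ref{cor:line}). We also confirm the expectation of \cite{os} for every space of the compact type, simply connected or not (Corollary \ref{cor:os}).

\subsection{The Eisenstein Integrals}
In \cite{os,ho} the interpolating function is obtained by integrating against the analytically continued spherical function. This uses Opdam's estimate \cite{op} for the hypergeometric functions, or its extension in \cite{ho} to a larger domain and to some negative multiplicities; see \cite{np} for later estimates. The method stops at the cut locus, where the continued spherical function is in general singular.

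We go around the singularities. The Eisenstein integrals continue to the tube $\fa^++\fb$, where $\fa^+$ is a Weyl chamber in $i\fb$, and they blow up at most polynomially at its edge. The continuations from two opposite chambers differ for a general spectral parameter. On the spectrum of $U$, however, they come from one entire function. A Cauchy integral that uses one continuation in each half plane therefore reproduces the Fourier coefficients, and it has the required growth.

For the converse we follow \cite{os,ho} in reducing to central functions by ideas of Cowling and Rais. The Arthur-Campoli relations are handled by a division theorem of H\"ormander. For uniqueness we replace Carlson's theorem by the microlocal form of Holmgren's theorem.

\subsection{Plan of the Article}
Section \ref{s:prel} contains notation and geometric lemmas. Section \ref{s:four} relates the Fourier coefficients to the principal series, and Section \ref{s:eis} treats the Eisenstein integrals. In Section \ref{s:PW} we state the main theorem and prepare the proofs of existence and uniqueness of the interpolating function. Section \ref{s:inv} studies the inverse transform and completes the proof. The estimate for the hypergeometric functions is in Appendix \ref{app}.

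\tableofcontents

\section{Notation and Preliminaries}\label{s:prel}

\noindent
Our references for structure theory are \cite{h1,h2,kn}. The letter $c$ denotes positive constants that may change from line to line.

\subsection{Symmetric spaces}
Let $U$ be a compact, simply connected, semisimple Lie group with an involution $\theta$. Put $K=U^\theta$, $\bY=U/K$ and $x_o=eK$, and write $\fu=\fk\oplus\fq$. We discard factors acting trivially on $\bY$, so that $\fk$ contains no nonzero ideal of $\fu$. Norms come from the negative of the Killing form, and Haar measures on compact groups have mass one.

Fix a maximal abelian subspace $\fb\subset\fq$, of dimension $n$, and a Cartan subalgebra $\fh=\ft\oplus\fb$ with $\ft\subset\fk$. Let $\pr:\fu\to\fb$ be the orthogonal projection. Elements of $\fb_\C^*$ are extended by zero on $\ft$. Let $\Sigma\subset i\fb^*$ and $\Delta\subset i\fh^*$ be the root systems, with compatible positive systems, Weyl groups $W$ and $W_\fh$, and half sums $\rho$ and $\rho_\fh=\rho+\rho_0$. Let $G\subset U_\C$ be the analytic subgroup with Lie algebra $\fg=\fk\oplus i\fq$. Put $\fa=i\fb$, $A=\exp\fa$ and $M=Z_K(\fa)$. Let $\fn$ be the sum of the positive root spaces in $\fg$, and let $\bar N=\exp\theta\fn$.

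Let $\Lambda^+(U)$ be the set of highest weights of $U$. Those of the representations with a $K$-fixed vector form the set $\Lambda_0^+$ of dominant elements in the lattice dual to $\Gamma=\{Y\in\fb\mid\exp Y\in K\}$. Here the lattice dual to $\Gamma$ consists of the $\nu\in i\fb^*$ with $\nu(\Gamma)\subset2\pi i\Z$.

\subsection{Polar coordinates and convex bodies}
Put
\[\Omega=\{Y\in\fb\mid(\forall\alpha\in\Sigma)\ |\alpha(Y)|<\pi\},\qquad
Q=\{Y\in\Omega\mid(\forall\alpha\in\Sigma^+)\ \alpha(Y)/i>0\}.\]
We use the following facts from \cite[Ch.~VII]{h1}. The $\Gamma$-translates of $\Omega$ are disjoint. Every $u\in U$ can be written as $k_1\exp(Y)k_2$ with $k_1,k_2\in K$ and a unique $Y=Y(u)\in\overline Q$. The map $u\mapsto Y(u)$ is continuous, and $\|Y(u)\|$ is the distance from $x_o$ to $uK$. The polar map $K\times Q\times K\to U$ is a submersion onto an open set $U'$, whose complement is the zero set of a nonzero real analytic function. There is a bounded density $J\ge0$ such that
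\begin{equation}\label{eq:int}
\int_Uf(u)\,du=\int_K\int_K\int_Qf(k_1\exp(Y)k_2)J(Y)\,dY\,dk_1\,dk_2 .
\end{equation}
The injectivity radius of $\bY$ is the inradius $R=\pi/\max_{\alpha\in\Sigma}\|\alpha\|$ of $\Omega$, see \cite{cr}.

A \emph{body} is a compact, convex, $W$-invariant set $C\subset\fb$ with nonempty interior. Averaging over $W$ shows that $0\in C^\circ$. Let $\wt C\subset\fh$ be the convex hull of $W_\fh C$. The set $W_\fh\fb$ spans $\fh$, because $\fk$ contains no nonzero ideal. Hence $0$ is an interior point of $\wt C$.

\begin{lemma}\label{le:move}
Let $C$ be a body. Then $\pr(\Ad(U)\wt C)=C$. For $u\in U$ and $X\in\fu$ we have $\|Y(u\exp X)-Y(u)\|\le\|X\|$. If $X\in\Ad(U)\wt C$, then $Y(u\exp X)-Y(u)\in C$.
\end{lemma}

\begin{proof}
For $X,X'\in\fb$ we have $\max_{u\in U}\ip{\Ad(u)X}{X'}=\max_{w\in W}\ip{wX}{X'}$. Indeed, we may assume that $X$ and $X'$ are dominant for $\Sigma^+$, hence for $\Delta^+$, and then both sides equal $\ip X{X'}$. The first claim follows by convexity.

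For the other claims we may assume by continuity that $u\in U'$. The curve $u(t)=u\exp tX$ then lies in $U'$ for all but finitely many $t\in[0,1]$. Where it does, write it locally as $k_1(t)\exp(Y(t))k_2(t)$. Both $\fk$ and $\Ad(\exp(-Y(t)))\fk$ are orthogonal to $\fb$, so differentiation gives $Y'(t)=\pr(\Ad(k_2(t))X)$. Now integrate over $[0,1]$.
\end{proof}

Taking $u=e$ and applying the lemma to $tC$ for $t<1$, we see that
\[U_C:=K\exp(C^\circ)K=\{u\in U\mid Y(u)\in C^\circ\}.\]
This set is open. Let $C_C^\infty(U)$ be the closed subspace of $C^\infty(U)$ of functions that vanish with all their derivatives on $U\setminus U_C$.

\begin{lemma}\label{le:whit}
There is a locally finite partition of unity $(\eta_j)_{j\ge1}$ on $U_C$ by smooth $K$-biinvariant functions such that $Y(u)\in(1-2^{-j-1})C$ on the support of $\eta_j$, and
\[\|\eta_jf\|_{C^m}\le c_m2^{-mj}\|f\|_{C^{3m}}\qquad(f\in C_C^\infty(U),\ m\ge0).\]
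In particular $f=\sum_j\eta_jf$ in $C^\infty(U)$.
\end{lemma}

\begin{proof}
Let $\kappa(Y)=\min\{t\ge0\mid Y\in tC\}$. This function is convex and Lipschitz. In each closed face $S$ of the polytope $\overline Q$ that meets $C^\circ$, including $\overline Q$ itself, fix a point $Y_S\in S\cap C^\circ$. Choose $a>0$ with $\kappa(Y_S)\le1-2a$ for all these $S$.

We claim that each $Y\in\overline Q$ with $1-a<\kappa(Y)<1$ lies within distance $c(1-\kappa(Y))$ of $\overline Q\setminus C^\circ$. If $Y\in S$, convexity gives $\kappa(Y+t(Y-Y_S))\ge\kappa(Y)+ta$ for $t\ge0$. So for some $t\le(1-\kappa(Y))/a$ this ray reaches a point of $S$ that either has $\kappa=1$ or lies in a proper face of $S$. In the second case we repeat the step. Since $\kappa$ does not decrease, we cannot end at a vertex in $C^\circ$. This proves the claim.

By Lemma \ref{le:move}, $\kappa(Y(u))$ is Lipschitz on $U$. Mollifying a characteristic function and averaging over $K\times K$, we obtain biinvariant functions $\eta_j'$ with $\|\eta_j'\|_{C^m}\le c_m2^{mj}$ that equal $1$ where $\kappa\le1-2^{-j}$ and $0$ where $\kappa\ge1-2^{-j-1}$. Put $\eta_0'=0$ and $\eta_j=\eta_j'-\eta_{j-1}'$. For large $j$, the claim shows that each point in the support of $\eta_j$ is within distance $c2^{-j}$ of $U\setminus U_C$. By Taylor's formula, the derivatives of $f$ of order at most $m$ are bounded there by $c_m2^{-2mj}\|f\|_{C^{3m}}$.
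\end{proof}

\subsection{Entire functions}
For $\lambda\in\fb_\C^*$ let $\re\lambda$ be the real linear form $Y\mapsto\re\lambda(Y)$ on $\fb$. For a body $C$ and $N\in\Z$ put
\[h_C(\lambda)=\max_{Y\in C}\re\lambda(Y),\qquad
\|F\|_{C,N}=\sup_\lambda\,(1+\|\lambda\|)^Ne^{-h_C(\lambda)}\|F(\lambda)\|.\]
An entire function $F$ is \emph{of type $C$} if $\|F\|_{C,N}<\infty$ for some $N\in\Z$. It belongs to $\PW_C(\fb_\C^*)$ if this holds for all $N$. These functions are the transforms $\int g(Y)e^{\lambda(Y)}dY$ of the distributions, respectively the smooth functions, supported in $C$. If $C$ is the ball of radius $r$, then $h_C(\lambda)=r\|\re\lambda\|$ and we write $\PW_r(\fb_\C^*)$.

We use the same notation on $\fh$. By Lemma \ref{le:move},
\begin{equation}\label{eq:hC}
h_{\wt C}(\xi+\lambda)=h_C(\lambda)\qquad(\xi\in i\fh^*,\ \lambda\in\fb_\C^*).
\end{equation}
Given $C$, we fix $\Theta\in\PW_{\wt C}(\fh_\C^*)^{W_\fh}$ with $\Theta(0)=1$.

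We shall also divide by polynomials. If $q\ne0$ is a polynomial, choose a unit vector $\nu$ at which its top degree part does not vanish. Factoring $z\mapsto q(\lambda+z\nu)$ shows that there is $c>0$ such that
\begin{equation}\label{eq:minmod}
\text{for each $\lambda$ there is $r\in(0,1)$ with $|q(\lambda+z\nu)|\ge c$ for $|z|=r$.}
\end{equation}
By the maximum principle, $\|F\|_{C,N}\le c\|qF\|_{C,N}$ for entire $F$.

\section{Fourier Analysis on $\bY$}\label{s:four}

\subsection{The Fourier coefficients}
For $\mu\in\Lambda^+(U)$ let $(\pi_\mu,V_\mu)$ be the corresponding representation of $U_\C$, unitary on $U$, and let $d(\mu)$ be its dimension. For $f\in C^\infty(U)$ we have
\[\pi_\mu(f)=\int_Uf(u)\pi_\mu(u)\,du,\qquad f(u)=\sum_\mu d(\mu)\Tr(\pi_\mu(u^{-1})\pi_\mu(f)).\]
Fix a finite nonempty set $\vt$ of $K$-types. In any representation of $K$, let $P$ be the projection onto the sum of the isotypic components with type in $\vt$. It is given by a measure $e_\vt$ on $K$. A subscript $\vt$ on a function space indicates the condition $e_\vt*f*e_\vt=f$, that is, $\pi_\mu(f)=P\pi_\mu(f)P$ for all $\mu$.

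The components of a $K$-finite smooth section of a homogeneous vector bundle over $\bY$ lie in $C^\infty(U)_\vt$ for a suitable $\vt$. If $\vt=\{\chi\}$ for a character $\chi$, the condition reads $f(k_1uk_2)=\chi(k_1k_2)^{-1}f(u)$, as in \cite{ho}.

\subsection{The principal series}
For $\sigma\in\widehat M$ and $\lambda\in\fb_\C^*$, let $\pi_{\sigma,\lambda}$ be the left action of $G$ on the functions $\phi:G\to V_\sigma$ with $\phi(gma\bar n)=a^{\rho-\lambda}\sigma(m)^{-1}\phi(g)$. By restriction to $K$ it acts on a space $L^2(K,\sigma)$ that does not depend on $\lambda$. Its infinitesimal character is $\xi_\sigma+\lambda$, where $\xi_\sigma\in i\ft^*$ is the highest weight of $\sigma$ plus $\rho_0$. Put $E_\sigma=PL^2(K,\sigma)$. This space is finite dimensional, and it is nonzero for only finitely many $\sigma$.

For $\mu\in\Lambda^+(U)$ put $\bar\mu=\mu|_\fb$. Let $\sigma_\mu$ be the irreducible representation of $M$ on $V_\mu^\fn$, and let $p_\mu$ be the orthogonal projection onto $V_\mu^\fn$. The formula
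\[(\iota_\mu v)(g)=p_\mu(\pi_\mu(g^{-1})v)\]
embeds $\pi_\mu$ in $\pi_{\sigma_\mu,\bar\mu+\rho}$, and $\xi_{\sigma_\mu}+\bar\mu+\rho=\mu+\rho_\fh$. The next lemma is classical, cf.\ \cite[Ch.~8]{wa}. We prove it in the form we need.

\begin{lemma}\label{le:fd}
Let $\sigma\in\widehat M$.
\begin{enumerate}
\item There is a $\mu$ with $\sigma_\mu\simeq\sigma$. Every $K$-finite $\phi\in L^2(K,\sigma)$ is a finite sum $\sum\phi_j\,\iota_\mu v_j$, with $v_j\in V_\mu$ and $K$-finite functions $\phi_j$ on $K/M$.
\item One can choose $\mu$ so that $\sigma_{\mu+\nu}\simeq\sigma$ and $\iota_{\mu+\nu}(PV_{\mu+\nu})=E_\sigma$ for all $\nu\in\Lambda_0^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $M$ is generated by its identity component and $K\cap\exp\fb$. The latter group is central in $M$, and its elements have order at most two. So $\sigma$ is determined by the character by which $T=\exp(\ft)(K\cap\exp\fb)$ acts on its highest weight line. Extend this character to a character $e^\mu$ of $\exp\fh$. Since $e^{4\rho}$ is trivial on $T$, we may add a large multiple of $4\rho$ to make $\mu$ dominant. Then $\sigma_\mu\simeq\sigma$. Now let $(v_j)$ be an orthonormal basis of $V_\mu$ and put $\phi_j(k)=\ip{\pi_\mu(k)\phi(k)}{v_j}$.

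(2) Let $\cV_\mu=\iota_\mu V_\mu$, viewed as a space of functions on $K$. For $\nu\in\Lambda_0^+$ the representation $\sigma_\nu$ is trivial and $\cV_\nu$ contains the constants. The space $V_\nu^\fn\otimes V_\mu^\fn$ is irreducible under $M$, so it lies in the Cartan component of $V_\nu\otimes V_\mu$. Hence $\sigma_{\mu+\nu}\simeq\sigma_\mu$ and $\cV_\nu\cV_\mu\subset\cV_{\mu+\nu}$.

Thus $\bigcup_\nu\cV_\nu$ is a $K$-invariant algebra of functions on $K/M$. It is stable under conjugation, since by Frobenius reciprocity $\cV_\nu$ is the only irreducible finite dimensional subrepresentation of $\pi_{1,\nu+\rho}$. It separates points, since for regular $\nu$ the stabilizer in $K$ of the line $V_\nu^\fn$ is $M$. By the Stone-Weierstrass theorem it contains all $K$-finite functions. By (1), $E_\sigma\subset\cV_{\mu+\nu_0}$ for some $\nu_0$. Replace $\mu$ by $\mu+\nu_0$.
\end{proof}

\subsection{The Arthur-Campoli relations}\label{s:AC}
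Put $\cE=\bigoplus_\sigma\mathrm{End}(E_\sigma)$. The \emph{Eisenstein integral} is the $\cE$-valued function
\[\Phi(\lambda;g)=\big(P\pi_{\sigma,\lambda}(g)|_{E_\sigma}\big)_\sigma\qquad(g\in G).\]
It is entire in $\lambda$ and real analytic in $g$. For $k\in K$ it does not depend on $\lambda$, and we write $\Phi(k)$. We define $\Phi(\lambda;D)$ in the same way for $D$ in the enveloping algebra $\mathcal U(\fg_\C)=\mathcal U(\fu_\C)$. The functions $\Phi(\cdot\,;D)$ form a subspace $\cM$ of the space $\cN$ of $\cE$-valued polynomials on $\fb_\C^*$.

\begin{definition}
An \emph{Arthur-Campoli relation} is a linear functional on entire $\cE$-valued functions that depends only on finitely many derivatives at finitely many points and annihilates $\Phi(\cdot\,;g)$ for all $g\in G$. Let $\cO_\vt$ be the space of entire $F:\fb_\C^*\to\cE$ annihilated by all these relations.
\end{definition}

The space $\cO_\vt$ is closed under locally uniform limits, and under multiplication by $\Phi(k)$ on either side. Since $G$ is connected, a functional of the above kind annihilates all $\Phi(\cdot\,;g)$ if and only if it annihilates $\cM$. Linear algebra then gives the following description, cf.\ \cite{bs}:
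\begin{equation}\label{eq:jets}
\parbox{0.85\textwidth}{$F\in\cO_\vt$ if and only if, on each finite set and to each finite order, $F$ agrees with some element of $\cM$.}
\end{equation}

Let $\cZ$ be the algebra of $W_\fh$-invariant polynomials on $\fh_\C^*$, identified with the center of $\mathcal U(\fg_\C)$. For an entire $W_\fh$-invariant function $H$ on $\fh_\C^*$ put
\[(H\cdot F)_\sigma(\lambda)=H(\xi_\sigma+\lambda)F_\sigma(\lambda).\]
This makes $\cN$ a $\cZ$-module with submodule $\cM$. On any finite set, $H$ agrees to any order with an element of $\cZ$: interpolate, and average over $W_\fh$. So $H\cdot\cO_\vt\subset\cO_\vt$ by \eqref{eq:jets}.

Let $F\in\cO_\vt$. The subspace $\iota_\mu(PV_\mu)$ of $E_{\sigma_\mu}$ is stable under all $\Phi(\bar\mu+\rho;g)$, hence under $F(\bar\mu+\rho)$. So there is a unique $F[\mu]\in P\,\mathrm{End}(V_\mu)P$ with
\[\iota_\mu F[\mu]v=F_{\sigma_\mu}(\bar\mu+\rho)\,\iota_\mu v\qquad(v\in PV_\mu).\]
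We say that $F$ \emph{interpolates} $f$ if $F[\mu]=\pi_\mu(f)$ for all $\mu\in\Lambda^+(U)$. Note that
\begin{equation}\label{eq:values}
\Phi(\cdot\,;g)[\mu]=P\pi_\mu(g)P,\qquad(H\cdot F)[\mu]=H(\mu+\rho_\fh)F[\mu].
\end{equation}
The first formula also holds with $D$ in place of $g$.

\section{The Eisenstein Integrals}\label{s:eis}

\subsection{Holomorphic extension and estimates}
For $X\in\fa$ put $\delta(X)=\min_{\alpha\in\Sigma}|\alpha(X)|$, and let $\fa^\reg$ be the set where $\delta>0$. The components of $\fa^\reg+\fb\subset\fb_\C$ are convex tubes, one over each Weyl chamber.

We call a function on $\fb_\C^*\times\fa^\reg$ \emph{moderate} if it has a holomorphic extension $E$ to $\fb_\C^*\times(\fa^\reg+\fb)$ with the following property. On each bounded set of points $X+Y$, with $X\in\fa^\reg$ and $Y\in\fb$, there are $c$ and $N$ such that for all $\lambda$
\begin{equation}\label{eq:mod}
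\|E(\lambda,X+Y)\|\le c\,\delta(X)^{-N}(1+\|\lambda\|)^N\exp\Big(\|X\|\|\lambda\|+\max_{w\in W}\re w\lambda(Y)\Big).
\end{equation}

\begin{theorem}\label{th:est}
The function $(\lambda,X)\mapsto\Phi(\lambda;\exp X)$ is moderate.
\end{theorem}

\begin{proof}
Moderate functions of $(\lambda,Z)$ are stable under sums and under translation in $\lambda$. They are stable under multiplication by polynomials in $\lambda$, by entire functions of $Z$ and by $1/\sinh\alpha(Z)$. They are stable under differentiation in $Z$, by Cauchy's estimate on discs of radius $c\,\delta(X)/(1+\|\lambda\|)$.

They are also stable under division. Suppose that $E_0$ is entire in $\lambda$ and that $q(\lambda)E_0$ is moderate, with extension $E$, for a polynomial $q\ne0$. With $r$ and $\nu$ as in \eqref{eq:minmod}, the integral
\[\frac1{2\pi i}\int_{|z|=r}\frac{E(\lambda+z\nu,Z)}{q(\lambda+z\nu)}\,\frac{dz}z\]
is holomorphic in $Z$ and, locally, in $\lambda$. It equals $E_0(\lambda,Z)$ for $Z\in\fa^\reg$. So these integrals patch together to an extension of $E_0$ that satisfies \eqref{eq:mod}.

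We now treat three cases of increasing generality.

\emph{Spherical functions.} Write $\pi_\lambda=\pi_{1,\lambda}$. The spherical function $\varphi_\lambda(g)=\int_K\pi_\lambda(g)1\,dk$ restricts to a hypergeometric function on $A$ \cite[Part I, Theorem 5.2.2]{hs}. It is therefore moderate by Proposition \ref{pr:hyp}. Consider a derivative of $\varphi_\lambda$ by a left invariant and a right invariant differential operator. On $\exp\fa^\reg$ it is obtained from $\varphi_\lambda|_A$ by a differential operator whose coefficients are polynomials in the functions $e^{\pm\alpha}$ and $1/\sinh\alpha$, see \cite[\S2]{cm}. So it is moderate too.

\emph{The spherical principal series.} The vector $1$ is cyclic for generic $\lambda$ \cite{ko}. Given a $K$-type $\tau$, choose $D_i$ in the $\tau$-isotypic part of $\mathcal U(\fg_\C)$ such that, for one $\lambda$, the vectors $\pi_\lambda(D_i)1$ form a basis of the $\tau$-isotypic part of $L^2(K/M)$. These vectors are polynomial in $\lambda$. By Cramer's rule, every $K$-finite $\phi$ satisfies an identity $q(\lambda)\phi=\sum q_i(\lambda)\pi_\lambda(D_i)1$ with polynomials $q\neq0$ and $q_i$. The same holds for $\pi_{-\lambda}$, which is dual to $\pi_\lambda$. Hence, for $K$-finite $\phi$ and $\phi'$, some nonzero polynomial multiple of $\int_K(\pi_\lambda(g)\phi)\phi'\,dk$ is a combination of derivatives of $\varphi_\lambda$ with coefficients polynomial in $\lambda$. By division, this matrix coefficient is moderate.

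\emph{General $\sigma$.} We use the familiar device of tensoring with a finite dimensional representation. In the notation of Lemma \ref{le:fd}(1),
\[\pi_{\sigma,\lambda}(g)\phi=\sum_j\big(\pi_{\lambda-\bar\mu}(g)\phi_j\big)\,\iota_\mu(\pi_\mu(g)v_j).\]
So each $K$-finite matrix coefficient of $\pi_{\sigma,\lambda}$ is a finite sum of products of a $K$-finite matrix coefficient of $\pi_{\lambda-\bar\mu}$ and a matrix coefficient of $\pi_\mu$. It is therefore moderate.
\end{proof}

Denote the extension by $\wt\Phi(\lambda,Z)$. The identity theorem in $Z$ gives
\begin{equation}\label{eq:cont}
\wt\Phi(\cdot,Z)\in\cO_\vt,\qquad\wt\Phi(\cdot,Z)[\mu]=P\pi_\mu(\exp Z)P\qquad(Z\in\fa^\reg+\fb).
\end{equation}

\subsection{Interpolation on the compact torus}
The right hand side of the last formula is entire in $Z$. We exploit this by means of an almost analytic cutoff, as in the Helffer-Sj\"ostrand formula \cite{hsj}.

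\begin{proposition}\label{pr:psi}
There are constants $c$ and $N_0$ with the following property. For each $0<\eps\le1$ there is a continuous function $\Psi_\eps:\fb_\C^*\times\overline Q\to\cE$ such that $\Psi_\eps(\cdot,Y)\in\cO_\vt$, $\Psi_\eps(\cdot,Y)[\mu]=P\pi_\mu(\exp Y)P$ for all $\mu$, and
\[\|\Psi_\eps(\lambda,Y)\|\le c\,\eps^{-N_0}(1+\|\lambda\|)^{N_0}\exp\Big(\max_{w\in W}\re w\lambda(Y)+\eps\|\re\lambda\|\Big).\]
\end{proposition}

\begin{proof}
Fix a regular unit vector $v\in\fb$. For $\zeta=x+iy$ with $y\ne0$, the point $Y+\eps\zeta v$ lies in $\fa^\reg+\fb$, and its component in $\fa$ is $i\eps yv$. Let $N\ge1$ be an exponent in \eqref{eq:mod} for $\wt\Phi$, valid for all such points with $Y\in\overline Q$ and $|x|,|y|\le1$. Choose $\beta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. For $0<s\le1$ put
\[\beta_s(\zeta)=\beta(y/s)\sum_{j=0}^N\beta^{(j)}(x)\frac{(iy)^j}{j!}.\]
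Then $\beta_s=1$ near $0$. The sum has $\bar\partial$-derivative $\frac12\beta^{(N+1)}(x)(iy)^N/N!$. So $\bar\partial\beta_s$ is supported where $|y|\le s$ and $|\zeta|\ge s/2$, and
\[|\zeta^{-1}\bar\partial\beta_s(\zeta)|\le c\,s^{-N-2}|y|^N.\]
Define
\[\Psi_\eps(\lambda,Y)=-\frac1\pi\int_{\C\setminus\R}\frac{\bar\partial\beta_s(\zeta)}\zeta\,\wt\Phi(\lambda,Y+\eps\zeta v)\,dx\,dy.\]
By \eqref{eq:mod} the integrand is bounded, locally uniformly in $\lambda$. Thus $\Psi_\eps$ is continuous, and $\Psi_\eps(\cdot,Y)\in\cO_\vt$ by \eqref{eq:cont}. The Cauchy-Pompeiu formula for the entire function $\zeta\mapsto P\pi_\mu(\exp(Y+\eps\zeta v))P$ gives the values at $\mu$.

The integral does not depend on $s$. Indeed, $\beta_s-\beta_{s'}$ has compact support in $\C\setminus\R$, where $\zeta^{-1}\wt\Phi(\lambda,Y+\eps\zeta v)$ is holomorphic. For a given $\lambda$ we may therefore take $s=(1+\|\lambda\|)^{-1}$. Then $\|X\|\|\lambda\|\le1$ in \eqref{eq:mod}, and the estimate follows with $N_0=2N+2$.
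\end{proof}

\section{The Paley-Wiener Theorem}\label{s:PW}

\noindent
For a body $C$ let $\PW_C(\vt)$ be the space of $F\in\cO_\vt$ with $\|F\|_{C,N}<\infty$ for all $N$. With these norms it is a Fr\'echet space.

\begin{theorem}[Paley-Wiener Theorem]\label{thm:main}
Let $\vt$ be a finite nonempty set of $K$-types and let $C\subset\fb$ be any body. The series
\[(\cI F)(u)=\sum_{\mu\in\Lambda^+(U)}d(\mu)\Tr(\pi_\mu(u^{-1})F[\mu])\]
defines a continuous open surjection $\cI:\PW_C(\vt)\to C_C^\infty(U)_\vt$. More precisely:
\begin{enumerate}
\item Every $f\in C_C^\infty(U)_\vt$ is interpolated by some $F\in\PW_C(\vt)$.
\item Every $F\in\PW_C(\vt)$ interpolates a unique function $\cI F\in C_C^\infty(U)_\vt$, which depends continuously on $F$.
\item The elements of $\PW_C(\vt)$ are determined by the operators $F[\mu]$ if and only if $C\subset\overline\Omega$. In this case $\cI$ is a topological isomorphism.
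\end{enumerate}
\end{theorem}

Let $\chi$ be a character of $K$. Call $\mu$ \emph{$\chi$-spherical} if $V_\mu$ contains a unit vector $e_\mu$ of type $\chi$. The $\chi$-spherical Fourier transform of \cite{ho} is $\cS_\chi f(\mu)=\ip{\pi_\mu(f)e_\mu}{e_\mu}$.

\begin{corollary}\label{cor:line}
Let $r>0$ be arbitrary. The equations
\[\cS_\chi f(\mu)=F(\bar\mu+\rho)\qquad(\mu\text{ $\chi$-spherical})\]
define a surjection $F\mapsto f$ from $\PW_r(\fb_\C^*)^W$ onto the space of smooth $\chi$-bicovariant sections that vanish to infinite order outside the open ball $B_r(x_o)$. This map is bijective if and only if $r\le R$.
\end{corollary}

\begin{proof}
Take $\vt=\{\chi\}$. Then $E_\sigma$ is a line for $\sigma=\chi|_M$ and is zero otherwise, so $\cE=\C$. The polynomial $\Phi(\cdot\,;D)$ does not change when $D$ is averaged over $\Ad(K)$. For invariant $D$ it is given by the Harish-Chandra homomorphism of the line bundle, whose image is the algebra of all $W$-invariant polynomials. For the irreducible factors of $\bY$, see \cite[Part I, Theorem 5.1.10]{hs} and \cite[Ch.~II, \S5]{h2}. By \eqref{eq:jets}, $\cO_\vt$ consists of the $W$-invariant entire functions. Finally, the closed ball of radius $r$ lies in $\overline\Omega$ if and only if $r\le R$.
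\end{proof}

\begin{remark}\label{rm:ball}
1) A point of $\overline Q$ that is not a vertex is a limit of points of $\overline Q$ of larger norm. So if $r$ is not the norm of a vertex, the vanishing condition in Corollary \ref{cor:line} says simply that $f$ is supported in $\overline B_r(x_o)$. This applies to all $r<R$. On a sphere with $r=R$, the constant function shows that the two conditions can differ.

2) A smooth function $f$ lies in $C_C^\infty(U)$ if and only if all $e_\vt*f*e_\vt$ do. Theorem \ref{thm:main} therefore decides the vanishing condition for every smooth section of a homogeneous vector bundle. The interpolation, however, concerns finitely many $K$-types at a time, and we claim no uniformity in $\vt$.
\end{remark}

\begin{corollary}\label{cor:os}
Let $\bY'$ be any symmetric space of the compact type, with injectivity radius $R'$, and let $0<r<R'$. The spherical Fourier transform of a smooth invariant function supported in the closed ball of radius $r$ has the form $\nu\mapsto F(\nu+\rho)$ for a unique $F\in\PW_r(\fb_\C^*)^W$, and every such $F$ occurs. That is, \cite[Theorem 4.2]{os} holds up to the injectivity radius.
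\end{corollary}

\begin{proof}
Write $\bY'=U/K'$, where $K'$ has identity component $K$, and put $\Gamma'=\{Y\in\fb\mid\exp Y\in K'\}$. Then $K'=K\exp(\Gamma')K$. For $\nu\in\Lambda_0^+$ the group $K'$ preserves the line $V_\nu^K$, which is not orthogonal to the highest weight vector. So $\exp Y$ acts on this line by $e^{\nu(Y)}$ for $Y\in\Gamma'$. The spherical weights of $\bY'$ are therefore the dominant elements of the lattice dual to $\Gamma'$.

We have $r<R'\le R$, and the covering $\bY\to\bY'$ is injective on $B_{R'}(x_o)$. So averaging over $K'$ on the right is a bijection between the smooth invariant functions supported in the closed balls of radius $r$ in $\bY$ and in $\bY'$. It preserves the Fourier coefficients at the spherical weights of $\bY'$. Corollary \ref{cor:line} with $\chi=1$ and Remark \ref{rm:ball} now give everything except uniqueness. Since $\gamma/2$ and $-\gamma/2$ have the same image in $\bY'$, each nonzero $\gamma\in\Gamma'$ has norm at least $2R'$. Uniqueness follows from Lemma \ref{le:carl} below, applied to $F(\cdot+\rho)$.
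\end{proof}

The proof of Theorem \ref{thm:main} is completed in Section \ref{s:inv}. The main step for part (1) is the following proposition. It is important that its constants do not depend on the support of $f$.

\begin{proposition}\label{pr:ext}
For each $N\ge0$ there are $m$ and $c$ with the following property. If $f\in C^\infty(U)_\vt$ has compact support in $U_C$, then there are $0<t<1$ and $F\in\cO_\vt$ such that $F$ interpolates $f$ and $\|F\|_{tC,N}\le c\|f\|_{C^m}$.
\end{proposition}

\begin{proof}
Suppose first that $Y(u)\in tC$ on the support of $f$, where $0<t<1$. For $0<\eps\le1$ put
\[S_\eps f(\lambda)=\int_K\int_K\int_Qf(k_1\exp(Y)k_2)\,\Phi(k_1)\Psi_\eps(\lambda,Y)\Phi(k_2)J(Y)\,dY\,dk_1\,dk_2 .\]
By Proposition \ref{pr:psi} and \eqref{eq:int}, $S_\eps f$ lies in $\cO_\vt$, interpolates $f$, and satisfies
\begin{equation}\label{eq:Seps}
\|S_\eps f(\lambda)\|\le c\,\eps^{-N_0}\|f\|_\infty(1+\|\lambda\|)^{N_0}e^{th_C(\lambda)+\eps\|\re\lambda\|}.
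\end{equation}

To gain decay we use a parametrix. Let $\omega\in\cZ$ be the quadratic form equal to $\|\xi\|^2$ on $i\fh^*$. It corresponds to the shifted Laplacian on $U$, so that $\pi_\mu(\omega f)=\omega(\mu+\rho_\fh)\pi_\mu(f)$. Fix $k$ with $2k\ge N+N_0$. Let $b$ be the Fourier transform of an even test function on $[-1,1]$, chosen so that $a(z)=(1-b(z))/z^{2k}$ is entire. Then
\[|a(z)|+|b(z)|\le c(1+|z|)^{-2k}e^{|\im z|}.\]
For $z^2=\omega(\xi)$ put $a_\eps(\xi)=\eps^{2k}a(\eps z)$ and $b_\eps(\xi)=b(\eps z)$. These functions are entire and $W_\fh$-invariant, and $a_\eps\omega^k+b_\eps=1$. From $|z|\le\|\xi\|$ and $\|\xi\|^2=\re z^2+2\|\re\xi\|^2$ we get $|\im z|\le\|\re\xi\|$ and $\|\xi\|\le|z|+2\|\re\xi\|$. Hence
\begin{equation}\label{eq:ab}
|a_\eps(\xi)|+|b_\eps(\xi)|\le c\,\eps^{-2k}(1+\|\xi\|)^{-2k}e^{2\eps\|\re\xi\|}.
\end{equation}
By \eqref{eq:values}, the function $F=a_\eps\cdot S_\eps(\omega^kf)+b_\eps\cdot S_\eps f\in\cO_\vt$ interpolates $f$. Take $\eps=c_0(1-t)$, where $c_0\le1$ is such that $C$ contains the ball of radius $6c_0$. With $m_0=2k+N_0$, the estimates \eqref{eq:Seps} and \eqref{eq:ab} give
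\begin{equation}\label{eq:piece}
\|F\|_{\frac{1+t}2C,\,N}\le c\,(1-t)^{-m_0}\|f\|_{C^{m_0}},
\end{equation}
with $c$ independent of $t$.

In general $f=\sum_j\eta_jf$ is a finite sum, and $\eta_jf\in C^\infty(U)_\vt$. Apply \eqref{eq:piece} to $\eta_jf$ with $t=1-2^{-j-1}$. By Lemma \ref{le:whit} the right hand side is at most $c\,2^{-j}\|f\|_{C^{3m_0+3}}$. Now sum over $j$.
\end{proof}

The next lemma is our substitute for Carlson's theorem.

\begin{lemma}\label{le:carl}
Let $\Gamma'\subset\fb$ be a lattice, and let $C$ be a body whose $\Gamma'$-translates are disjoint. If an entire function $F$ of type $C$ vanishes at the dominant points of the dual lattice $\Lambda'$, then $F=0$.
\end{lemma}

\begin{proof}
Write $F(\lambda)=\ip g{e^\lambda}$ for a distribution $g$ supported in $C$. Its periodization $g'$ equals $g$ near $C$, and the Fourier series of $g'$ is a multiple of $\sum_{\nu\in\Lambda'}F(\nu)e^{-\nu}$.

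Choose a basis $\nu_1,\dots,\nu_n$ of $\Lambda'$ consisting of dominant elements. To find one, complete a primitive regular dominant $\nu_1$ to a basis and add large multiples of $\nu_1$ to the other vectors. In the coordinates $x_j=i\nu_j(Y)$ we have $g'=\sum_{k\in\Z^n}a_ke^{ik\cdot x}$. The $a_k$ grow at most polynomially, and they vanish when all $k_j\ge0$.

Group the terms according to the set of $j$ with $k_j<0$. Each group is the boundary value of a holomorphic function of tempered growth on the tube over an open orthant. By \cite[Theorem 8.4.8]{hor1}, its analytic wave front set lies in the closure of that orthant. Since the positive orthant does not occur, no covector $(x,(1,\dots,1))$ belongs to $WF_A(g')$.

Suppose that $g\ne0$, and let $x$ be a point of its support at which $x_1+\dots+x_n$ is maximal. By \cite[Theorem 8.5.6]{hor1}, if a real analytic function $\psi$ attains its maximum on the support of $g$ at $x$ and $d\psi(x)\ne0$, then both $(x,\pm d\psi(x))$ lie in $WF_A(g)$. This is a contradiction.
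\end{proof}

\section{The Inverse Transform}\label{s:inv}

\subsection{Central functions on $U$}
The argument of Gonzalez \cite{go} gives one half of his theorem without any restriction on size.

\begin{lemma}\label{le:cent}
Let $H\in\PW_{\wt C}(\fh_\C^*)^{W_\fh}$ and $D\in\mathcal U(\fg_\C)$. Then $\cI(H\cdot\Phi(\cdot\,;D))$ is smooth and is supported in $\{u\mid Y(u)\in C\}$.
\end{lemma}

\begin{proof}
The function $T(u)=\sum_\mu d(\mu)H(\mu+\rho_\fh)\Tr\,\pi_\mu(u^{-1})$ is smooth and central, and $\pi_\mu(T)=H(\mu+\rho_\fh)\,\mathrm{id}$. Put $\varpi(\xi)=\prod_{\alpha\in\Delta^+}\ip\xi\alpha$. By Weyl's character and dimension formulas, for $X\in\fh$ the product of $T(\exp X)$ with the Weyl denominator is a constant multiple of
\[\sum_\nu\varpi(\nu)H(\nu)e^{-\nu(X)},\]
summed over the whole weight lattice. By Poisson summation, this is the periodization of a smooth function supported in $\wt C$. So $T$ is supported in $\exp(\Ad(U)\wt C)$. On this set $Y(u)\in C$, by Lemma \ref{le:move}. Viewing $D$ as a distribution supported at $e$, we have $\cI(H\cdot\Phi(\cdot\,;D))=e_\vt*D*T*e_\vt$, and the claim follows.
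\end{proof}

\subsection{Division in the Paley-Wiener space}
The first lemma adapts results of Cowling \cite{co} and Rais (see \cite[Appendix B]{cd}) to convex bodies.

\begin{lemma}\label{le:rais}
There are generators $\Pi_1,\dots,\Pi_l$ of the $\cZ$-module $\cN$ such that every $F\in\PW_C(\fb_\C^*)\otimes\cE$ has the form $\sum_iL_i\cdot\Pi_i$ with $L_i\in\PW_{\wt C}(\fh_\C^*)^{W_\fh}$.
\end{lemma}

\begin{proof}
Consider a matrix entry $\int g(Y)e^{\lambda(Y)}dY$ of $F_\sigma$, where $g$ is smooth and supported in $C$. Let $\varrho$ be a regularized distance to the boundary on $C^\circ$. It is smooth and comparable to the distance, and its derivatives of order $j$ are $O(\varrho^{1-j})$ \cite[Ch.~VI, \S2]{st}. Take $\beta\in C_c^\infty(\ft)$ with integral one, and put
\[\wt g(X+Y)=g(Y)\,\varrho(Y)^{-\dim\ft}\beta(X/\varrho(Y))\,e^{-\xi_\sigma(X)}\qquad(X\in\ft,\ Y\in C^\circ).\]
Since $g$ is flat on $\partial C$, the extension of $\wt g$ by zero is smooth. The convex set $\wt C$ contains $C$ and a ball around $0$. So $\wt g$ is supported in $\wt C$ if the support of $\beta$ is small. Its transform $L$ lies in $\PW_{\wt C}(\fh_\C^*)$, and the given entry equals $L(\xi_\sigma+\lambda)$.

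Let $(q_k)$ be a basis of the polynomials on $\fh_\C^*$ over $\cZ$. The determinant of $(q_k(w\xi))_{w,k}$ is a nonzero polynomial. Solve the system $L(w\xi)=\sum_kq_k(w\xi)L_k(\xi)$, $w\in W_\fh$, by Cramer's rule. If $L$ were a polynomial, the $L_k$ would be invariant polynomials. Approximating $L$ by its Taylor polynomials and using \eqref{eq:minmod}, we see that the $L_k$ are entire and invariant. By \eqref{eq:minmod} again, they lie in $\PW_{\wt C}(\fh_\C^*)$. So we can take for the $\Pi_i$ the products of the polynomials $q_k(\xi_\sigma+\lambda)$ with the matrix units of $\mathrm{End}(E_\sigma)$.
\end{proof}

\begin{lemma}\label{le:horm}
Let $\mathsf A$ be a matrix of polynomials on $\fh_\C^*$, and let $L$ be a vector with entries in $\PW_{\wt C}(\fh_\C^*)$. Suppose that $L=\mathsf AH_0$ for an entire vector $H_0$. Then for each $N$ there is an entire vector $H$ with $L=\mathsf AH$ and $\|H\|_{\wt C,N}<\infty$.
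\end{lemma}

\begin{proof}
We use H\"ormander's theorem \cite[Theorem 7.6.11]{hor2}, which provides an integer $N_1$, depending only on $\mathsf A$, with the following property. Let $\phi$ be plurisubharmonic, with $|\phi(\xi)-\phi(\xi')|$ bounded for $\|\xi-\xi'\|\le1$. If $H_0$ is entire and $\int\|\mathsf AH_0\|^2e^{-\phi}<\infty$, then there is an entire $H$ with $\mathsf AH=\mathsf AH_0$ and $\int\|H\|^2e^{-\phi}(1+\|\xi\|^2)^{-N_1}<\infty$.

We need a weight that records decay. Write $h=h_{\wt C}$, and for $k\ge1$ put
\[\phi_k(\xi)=\sup_{0<t\le1}\big[(1-t)h(\xi)+k\log t+\log|\Theta(t\xi)|\big].\]
This is a continuous supremum of plurisubharmonic functions, so it is plurisubharmonic. We claim that
\[\phi_k(\xi)=h(\xi)-k\log(1+\|\xi\|)+O(1).\]
The upper bound follows from $|\Theta(t\xi)|\le c(1+t\|\xi\|)^{-k}e^{th(\xi)}$ and $t/(1+t\|\xi\|)\le1/(1+\|\xi\|)$. For the lower bound take $t=c/(1+\|\xi\|)$ with $c$ small.

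Apply the theorem with $\phi=2\phi_k$. The mean value inequality on unit balls gives $\|H\|_{\wt C,k-N_1}<\infty$, and $k$ is arbitrary.
\end{proof}

\begin{proposition}\label{pr:div}
There are $D_1,\dots,D_s\in\mathcal U(\fg_\C)$ with the following property. For each $F\in\PW_C(\vt)$ and each $N$ there are entire $W_\fh$-invariant functions $H_j$ such that $\|H_j\|_{\wt C,N}<\infty$ and
\begin{equation}\label{eq:rep}
F=\sum_{j=1}^sH_j\cdot\Phi(\cdot\,;D_j).
\end{equation}
\end{proposition}

\begin{proof}
Since $\cZ$ is Noetherian, the module $\{z\in\cZ^l\mid\sum z_i\cdot\Pi_i\in\cM\}$ is generated by the columns of an $l\times s$ matrix $\mathsf A$ over $\cZ$. Choose $D_j$ with $\Phi(\cdot\,;D_j)=\sum_i\mathsf A_{ij}\cdot\Pi_i$. Write $F=\sum L_i\cdot\Pi_i$ as in Lemma \ref{le:rais}, and put $L=(L_i)$.

We show that $L$ lies locally in the image of $\mathsf A$. Fix $\xi_0\in\fh_\C^*$ and $m\ge1$. Let $\fz\subset\cZ$ be the ideal of invariants vanishing at $\xi_0$. The set
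\[S_\sigma=\{\lambda\in\fb_\C^*\mid\xi_\sigma+\lambda\in W_\fh\xi_0\}\]
is finite, and it is the common zero set of the polynomials $z(\xi_\sigma+\lambda)$, $z\in\fz^m$. By the Nullstellensatz there is $m'\ge m$ such that $\fz^m\cdot\cN$ contains every element of $\cN$ whose $\sigma$-components vanish to order $m'$ on the sets $S_\sigma$.

Choose $z\in\cZ^l$ that agrees with $L$ to order $m'$ on $W_\fh\xi_0$. By \eqref{eq:jets}, some $F_0\in\cM$ agrees with $F$ to order $m'$ on all the $S_\sigma$ with $E_\sigma\neq0$. Then $\sum z_i\cdot\Pi_i-F_0\in\fz^m\cdot\cN$, and therefore $z\in\mathsf A\cZ^s+\fz^m\cZ^l$. So the germ of $L$ at $\xi_0$ lies in the image of $\mathsf A$ modulo the $m$-th power of the maximal ideal. As $m$ is arbitrary, Krull's intersection theorem shows that it lies in the image of $\mathsf A$.

By Cartan's Theorem B, $L=\mathsf AH_0$ for an entire $H_0$. Lemma \ref{le:horm} gives $L=\mathsf AH$ with $\|H\|_{\wt C,N}<\infty$. Since $L$ and $\mathsf A$ are invariant, we may replace $H$ by its average over $W_\fh$. This proves \eqref{eq:rep}.
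\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of part (2)]
Let $F\in\PW_C(\vt)$. By \eqref{eq:rep} and \eqref{eq:values},
\[F[\mu]=\sum_jH_j(\mu+\rho_\fh)P\pi_\mu(D_j)P.\]
Since $N$ is arbitrary in Proposition \ref{pr:div}, $\|F[\mu]\|$ decreases rapidly. So $\cI F\in C^\infty(U)_\vt$, and it is the only function that $F$ interpolates. Each map $F\mapsto F[\mu]$ is continuous. By the closed graph theorem, $\cI:\PW_C(\vt)\to C^\infty(U)$ is continuous.

Let $\mathcal D$ be the space of those $F\in\bigcup_{0<t<1}\PW_{tC}(\vt)$ for which $\cI F$ has compact support in $U_C$. We claim that $\mathcal D$ is dense in $\PW_C(\vt)$. Given $F$ and $N$, choose a representation \eqref{eq:rep} with $\|H_j\|_{\wt C,N'+1}<\infty$, where $N'$ is $N$ plus the largest degree of the $\Phi(\cdot\,;D_j)$. For $\frac12\le t<1$ put
\[H_{j,t}(\xi)=H_j(t\xi)\,\Theta\big(\tfrac{1-t}2\xi\big),\qquad F_t=\sum_jH_{j,t}\cdot\Phi(\cdot\,;D_j).\]
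The $H_{j,t}$ are rapidly decreasing and of type $\frac{1+t}2\wt C$. So $F_t\in\mathcal D$, by \eqref{eq:hC} and Lemma \ref{le:cent} applied to $\frac{1+t}2C$. As $t\to1$, the $H_{j,t}$ stay bounded in $\|\cdot\|_{\wt C,N'+1}$ and converge locally uniformly to $H_j$. They therefore converge in $\|\cdot\|_{\wt C,N'}$, and $\|F_t-F\|_{C,N}\to0$. This proves the claim.

Since $C_C^\infty(U)$ is closed and contains $\cI(\mathcal D)$, it contains the range of $\cI$.
\end{proof}

\begin{proof}[Proof of part (1)]
Fix $N\ge0$. Let $f\in C^\infty(U)_\vt$ have compact support in $U_C$, and take $m$, $t$ and $F$ from Proposition \ref{pr:ext}. For $0<\eps<1-t$ put $F_\eps=\Theta(\eps\,\cdot)\cdot F$. Then $F_\eps\in\PW_C(\vt)$ and $\|F_\eps\|_{C,N}\le c\|f\|_{C^m}$, with $c$ independent of $f$ and $\eps$. The Fourier coefficients of $\cI F_\eps$ are $\Theta(\eps(\mu+\rho_\fh))\pi_\mu(f)$. Since $\Theta$ is bounded on $i\fh^*$ and $\Theta(0)=1$, we have $\cI F_\eps\to f$ in $C^\infty(U)$ as $\eps\to0$.

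By Lemma \ref{le:whit} such functions $f$ are dense in $C_C^\infty(U)_\vt$. So the closure of $\cI(\{F\mid\|F\|_{C,N}\le1\})$ is a neighborhood of $0$ in $C_C^\infty(U)_\vt$, for every $N$. A continuous linear map between Fr\'echet spaces with this property is open and surjective. This is the second half of the proof of the open mapping theorem \cite[Theorem 2.11]{ru}.
\end{proof}

\begin{proof}[Proof of part (3)]
Suppose that $C\subset\overline\Omega$. Let $F\in\cO_\vt$ be of type $tC$ with $t<1$, and assume that all $F[\mu]$ vanish. By Lemma \ref{le:fd}(2), for each $\sigma$ there is a $\mu$ with $F_\sigma(\bar\mu+\rho+\nu)=0$ for all $\nu\in\Lambda_0^+$. Since $tC\subset\Omega$, Lemma \ref{le:carl} applied to $\Gamma$ gives $F=0$.

It follows that each $F\in\mathcal D$ coincides with the function that Proposition \ref{pr:ext}, with $N=0$, attaches to $\cI F$. Thus
\[\|F\|_{C,0}\le c\,\|\cI F\|_{C^m}\qquad(F\in\mathcal D).\]
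By density and continuity this holds on all of $\PW_C(\vt)$. So $\cI$ is injective, and hence a topological isomorphism.

Suppose now that $C\not\subset\overline\Omega$. Choose $a>1$ with $C\not\subset a\overline\Omega$, and put $C_1=C\cap a\overline\Omega$. This is a body, strictly smaller than $C$, and $C_1^\circ\cap\overline Q=C^\circ\cap\overline Q$. Hence $U_{C_1}=U_C$. By part (1), $\cI$ already maps the subspace $\PW_{C_1}(\vt)$ onto $C_C^\infty(U)_\vt$. So it suffices to show that this subspace is proper.

Apply Lemma \ref{le:rais} to an element of $\PW_C(\fb_\C^*)\otimes\cE$ that is not of type $C_1$. Then for some $i$ the function $L_i\cdot\Phi(\cdot\,;1)=L_i\cdot\mathrm{id}$ is not of type $C_1$, and it belongs to $\PW_C(\vt)$. Therefore $\cI$ is not injective.
\end{proof}

\appendix

\section{Estimates for the Heckman-Opdam Hypergeometric Functions}\label{app}

\noindent
Let $m=(m_\alpha)$ be a nonnegative multiplicity function on $\Sigma$. We use the normalization of \cite{ho}, so the root system of \cite{op} is $2\Sigma$ and $k_{2\alpha}=m_\alpha/2$. The hypergeometric function is
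\[F(\lambda,m;Z)=|W|^{-1}\sum_{w\in W}\phi_w(Z),\qquad\phi_w(Z)=G(\lambda,m;w^{-1}Z),\]
where $G(\lambda,m;\cdot)$ is Opdam's nonsymmetric hypergeometric function. We need three facts from \cite[Section 3 and Proposition 6.1]{op}. First, the $\phi_w$ are entire in $\lambda$ and holomorphic for $Z$ near $\fa$. Second, they satisfy the completely integrable Knizhnik-Zamolodchikov system
\begin{equation}\label{eq:KZ}
\partial_v\phi_w=w\lambda(v)\phi_w-\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha(v)\Big[\coth\alpha(Z)\,(\phi_w-\phi_{r_\alpha w})-\mathrm{sgn}(w^{-1}\alpha)\phi_{r_\alpha w}\Big]
\end{equation}
for $v\in\fb_\C$, where $r_\alpha$ is the reflection in $\alpha$. Third,
\begin{equation}\label{eq:opd}
|\phi_w(X)|\le|W|^{1/2}\exp\big(\max_{w'\in W}\re w'\lambda(X)\big)\qquad(X\in\fa).
\end{equation}
As in \cite{op,ho}, we differentiate $\sum_w|\phi_w|^2$ along a line. Instead of controlling the sign of the singular terms, we estimate their absolute values. This costs a power of $\delta(X)$, and it removes the restriction of $Y$ to $\Omega$.

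\begin{proposition}\label{pr:hyp}
The function $F(\lambda,m;Z)$ extends from $\fb_\C^*\times\fa^\reg$ to a holomorphic function on $\fb_\C^*\times(\fa^\reg+\fb)$. On each bounded set of points $X+Y\in\fa^\reg+\fb$ there are $c$ and $N$ such that for all $\lambda\in\fb_\C^*$
\[|F(\lambda,m;X+Y)|\le c\,\delta(X)^{-N}\exp\Big(\max_{w\in W}\re w\lambda(X)+\max_{w\in W}\re w\lambda(Y)\Big).\]
\end{proposition}

\begin{proof}
The coefficients of \eqref{eq:KZ} are holomorphic on each of the convex tubes that make up $\fa^\reg+\fb$. So the solution extends to these tubes, holomorphically in $(\lambda,Z)$.

Put $y(t)=\sum_w|\phi_w(X+tY)|^2$. By \eqref{eq:KZ} with $v=Y$,
\[y'(t)\le2\Big(\max_{w\in W}\re w\lambda(Y)+B(t)\Big)y(t),\]
where
\[B(t)=\sum_{\alpha\in\Sigma^+}m_\alpha|\alpha(Y)|\big(1+|\coth\alpha(X+tY)|\big).\]
For real $x\neq0$ and $s$ we have $|\coth(x+is)|\le c+c\,(|x|+\mathrm{dist}(s,\pi\Z))^{-1}$. Since $\alpha(X)$ is real, $\alpha(Y)$ is imaginary, and both are bounded,
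\[\int_0^1B(t)\,dt=\sum_{\alpha\in\Sigma^+}m_\alpha\int_0^{|\alpha(Y)|}\big(1+|\coth(\alpha(X)+is)|\big)\,ds\le c+N\log\frac1{\delta(X)}.\]
The estimate now follows from Gronwall's inequality and \eqref{eq:opd}.
\end{proof}

\end{document}
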